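\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of well-posedness for a non-local\\ conveyor belt model}
\author{Claude}
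\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the well-posedness theorem of Rossi, Wei{\ss}en, Goatin and G\"ottlich for a two-dimensional non-local conservation law, with all its explicit estimates. Variables are doubled once, against a kernel that dominates its own derivatives. The resulting differential inequality yields the convergence of viscous approximations, the total variation bound and uniqueness. No compactness theorem and no well-posedness result for local conservation laws is used.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35B30

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{eq:cp}
\begin{cases}
\partial_t\rho+\dv\big(\rho\,v(x)+f(\rho)\,\I(\rho)\big)=0, & (t,x)\in[0,T]\times\R^2,\\
\rho(0,x)=\rho_o(x), & x\in\R^2,
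\end{cases}
\end{equation}
where, for given $\eps,\rho_{max}>0$,
\[
f(r)=r\,H(r-\rho_{max}),\qquad
\I(\rho)=-\eps\,\frac{\nabla\eta*\rho}{\sqrt{1+|\nabla\eta*\rho|^2}},
\]
and $H$ is a regularised Heaviside function. The model comes from~\cite{GHSSV}. A belt with velocity $v$ carries parts of density $\rho$, and in congested regions the field $\I(\rho)$, borrowed from crowd dynamics~\cite{CGL}, drives them apart. Well-posedness, with explicit bounds, is the main theorem of Rossi, Wei{\ss}en, Goatin and G\"ottlich~\cite{RWGG}.

Three routes to results of this kind are available. The first, taken in~\cite{RWGG} and also in~\cite{ACG,BF}, proves discrete $\BV$ estimates for a finite volume scheme and extracts a convergent subsequence. The second~\cite{BBKT,CdC} does the same for a viscous approximation. In both, uniqueness needs a separate doubling of variables. The third~\cite{CGL,CM} freezes the non-local term and looks for a fixed point. It rests on Kru\v zkov's existence and uniqueness theorems~\cite{Kr} and on two further theorems from~\cite{CMR,LM}, one on the total variation and one on stability with respect to the flux.

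Our purpose is to replace these separate arguments with one inequality, Lemma~\ref{lem:key}, for
\begin{equation}\label{eq:E}
E_h(u,w)=\iint|u(x)-w(y)|\,\omega_h(x-y)\dd x\dd y,
\qquad
\omega_h(z)=\frac{h^2}{\pi\,(h^2+|z|^2)^2}.
\end{equation}
Unlike a compactly supported mollifier, $\omega_h$ bounds its own derivatives pointwise. The transport and viscous terms produced by doubling are therefore controlled by $E_h$ itself, with no cancellation and no prior $\BV$ bound. Comparing a solution with itself gives the $\BV$ estimate. Comparing two solutions, with $h$ proportional to their unknown distance, gives both uniqueness and the Cauchy property of the viscous approximations.

The ingredients have a history. Doubling is due to Kru\v zkov~\cite{Kr}, and its use at a positive scale to Kuznetsov~\cite{Ku}; see~\cite{AHV,CdC} for non-local versions, which give convergence rates of order $1/2$. Closest to our argument is the work of Ben Belgacem and Jabin~\cite{BJ}. They apply Gronwall's lemma to the analogue of $E_h(u,u)$ with the kernel $(|z|+h)^{-d}$ on $\R^d$, to obtain compactness for rough velocity fields. The total variation is recovered from a doubled integral in~\cite{CMR,LM}, and formula~\eqref{eq:bbm} below is an elementary case of~\cite{BBM,Da}. What we add is the choice of kernel and of scale that lets a single estimate carry the whole theorem. The convergence of the numerical schemes of~\cite{RWGG} is a separate question, which we do not address.

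Section~\ref{sec:main} states the theorem. Section~\ref{sec:bounds} constructs the viscous solutions and proves the key inequality and the a priori bounds. Section~\ref{sec:lip} derives stability and completes the proof. The bounds on $\I$ are collected in the Appendix.

\section{Main results}\label{sec:main}

The hypotheses are those of~\cite{RWGG}:
\begin{itemize}
\item[$\boldsymbol{(v)}$] $v\in(\mathbf{C}^2\cap\mathbf{W}^{2,\infty})(\R^2;\R^2)$.
\item[$\boldsymbol{(H)}$] $H:\R\to[0,1]$ is smooth and $L_f=\norm{f'}_\infty$ is finite.
\item[$\boldsymbol{(\eta)}$] $\eta\in(\mathbf{C}^3\cap\mathbf{W}^{3,\infty})(\R^2;\R^+)$.
\end{itemize}
The bounds on $v$ and the range of $H$ are implicit in~\cite{RWGG}, where the constants contain these norms of $v$ and the proofs use $0\le f(r)\le r$ for $r\geq0$.

We write $\norm{\cdot}_p$ for the $\Lp{p}(\R^2)$ norm and, as usual, $\BV\subset\Lp1$. By $\norm{\nabla^kg}_\infty$ we mean the largest supremum of the absolute value of a $k$-th order partial derivative of a component of $g$. Euclidean or operator norms would only enlarge the constants below. Set $q(r,\kappa)=\sgn(r-\kappa)\,(f(r)-f(\kappa))$, with $\sgn0=0$. It is convenient to treat the viscous and the inviscid problem together.

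\begin{definition}\label{def:sol}
Let $\nu\ge0$ and $u_o\in\Lp1(\R^2;\R^+)$. A function $u\in\Lp1(]0,T[\times\R^2)$ is a \emph{$\nu$-solution} with datum $u_o$ if $u(t)\to u_o$ in $\Lp1_{loc}$ as $t\to0$ outside a null set and, with $a(t)=\I(u(t))$,
\begin{gather}
\partial_tu+\dv\big(u\,v+f(u)\,a\big)=\nu\Delta u,\label{eq:weak}\\
\partial_t|u-\kappa|+\dv\big(|u-\kappa|\,v+q(u,\kappa)\,a\big)
+\sgn(u-\kappa)\big[\kappa\dv v+f(\kappa)\dv a\big]\le\nu\Delta|u-\kappa|\label{eq:ent}
\end{gather}
in the sense of distributions, for all $\kappa\in\R$.
\end{definition}

If $u$ is bounded, \eqref{eq:weak} follows from~\eqref{eq:ent} with $|\kappa|$ large. Hence the bounded $0$-solutions are exactly the integrable weak entropy solutions of~\cite{RWGG}, which are defined through~\cite[Definition~1]{Kr}.

\begin{theorem}\label{thm:main}
Assume $\boldsymbol{(v)}$, $\boldsymbol{(H)}$, $\boldsymbol{(\eta)}$. Take $T>0$ and $\rho_o\in(\Lp\infty\cap\BV)(\R^2;\R^+)$, and put $M=\norm{\rho_o}_1$. Then~\eqref{eq:cp} has exactly one weak entropy solution $\rho\in(\Lp\infty\cap\BV)([0,T]\times\R^2;\R^+)$. For $0\le\tau\le t\le T$,
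\begin{align*}
\norm{\rho(t)}_1&=M, &
\norm{\rho(t)}_\infty&\le\norm{\rho_o}_\infty\,e^{\CC_\infty t},\\
\TV(\rho(t))&\le\CC_x(t), &
\norm{\rho(t)-\rho(t-\tau)}_1&\le2\,\CC_t(t)\,\tau,
\end{align*}
where
\begin{align*}
\CC_\infty&=\norm{\partial_1v_1}_\infty+\norm{\partial_2v_2}_\infty+4\eps\norm{\nabla^2\eta}_\infty M,\\
\CC_x(t)&=e^{2\K_1t}\TV(\rho_o)+\frac{2\K_2}{\K_1}\big(e^{2\K_1t}-1\big),\\
\CC_t(t)&=2\big(\norm{v}_\infty+\eps L_f\big)\,\CC_x(t)+\big(\norm{\nabla v}_\infty+2\eps\norm{\nabla^2\eta}_\infty M\big)M,\\
\K_1&=3\Lambda,\qquad \Lambda=2\norm{\nabla v}_\infty+4\eps L_f\norm{\nabla^2\eta}_\infty M,\\
\K_2&=\Gamma M,\qquad \Gamma=4\eps\big(2\norm{\nabla^3\eta}_\infty M+3\norm{\nabla^2\eta}_\infty^2M^2\big)+3\norm{\nabla^2v}_\infty.
\end{align*}
\end{theorem}

These are the constants of~\cite{RWGG}; if $\K_1=0$, read $(e^{2\K_1t}-1)/\K_1$ as $2t$. Here $\TV(g)=|\nabla g|(\R^2)$ is the usual total variation. The discrete estimates of~\cite{RWGG} use instead the sum of the variations along the two axes, and Remark~\ref{rem:axes} proves the theorem under that convention too.

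From now on the three hypotheses are in force, and $C$ denotes constants depending only on $v,f,\eta,\eps$ and $M$.

\section{Approximate solutions and a priori bounds}\label{sec:bounds}

\subsection{Positivity and $\Lp1$ bound}

\begin{lemma}{\bf (Positivity and $\Lp1$ bound)}\label{lem:l1}
A $\nu$-solution satisfies $u(t)\ge0$ and $\norm{u(t)}_1=\norm{u_o}_1$ for a.e.\ $t$, and it attains its datum in $\Lp1(\R^2)$.
\end{lemma}

\begin{proof}
For $\kappa=0$ the bracket in~\eqref{eq:ent} vanishes, and the fluxes in~\eqref{eq:weak} and~\eqref{eq:ent} are bounded by $C|u|\in\Lp1$. Testing with a cut-off $\chi(x/R)$ and letting $R\to\infty$ gives
$\int|u(t)|\le\int u_o=\int u(t)$ for a.e.\ $t$. This proves the first two claims. It follows that $\norm{u(t)-u_o}_1=2\int(u_o-u(t))^+$, which tends to $0$ because the integrand is dominated by $u_o$.
\end{proof}

We set $u(0)=u_o$, and call \emph{regular} the time $0$ and the Lebesgue points of $t\mapsto u(t)\in\Lp1(\R^2)$. Almost every time is regular. The differential inequalities below can be integrated between any two times that are regular for the solutions involved.

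\subsection{Viscous solutions and $\Lp\infty$ bound}

\begin{lemma}{\bf ($\Lp\infty$ bound)}\label{lem:visc}
For each $\nu>0$ there is a $\nu$-solution $\rho_\nu\in\mathbf{C}^0([0,T];\Lp1)$ with datum $\rho_o$, and $\rho_\nu(t)\le\norm{\rho_o}_\infty e^{\CC_\infty t}$.
\end{lemma}

\begin{proof}
Let $X=(\Lp1\cap\Lp2)(\R^2)$ and $G(u)=uv+f(u)\I(u)$. By Lemma~\ref{lem:tech}, $G$ is Lipschitz on bounded subsets of $X$ and $\norm{G(u)}_X\le C\norm{u}_X$. The operator $\nabla e^{\nu t\Delta}$ has norm at most $C(\nu t)^{-1/2}$ on $X$. So the contraction principle gives a local solution, continuous with values in $X$, of
\[
u(t)=e^{\nu t\Delta}\rho_o-\int_0^t\dv e^{\nu(t-s)\Delta}G(u(s))\dd s .
\]
By the linear bound on $G$, $\norm{u}_X$ at most doubles on time intervals of a fixed length, so $u$ is global. It solves~\eqref{eq:weak}.

The energy estimate for $\partial_tu-\nu\Delta u=-\dv G$ states that a datum in $\mathbf{H}^k$ and $G\in\Lp2_t\mathbf{H}^k_x$ give $u\in\Lp2_t\mathbf{H}^{k+1}_x$. With $k=0$ we find that $u$, and hence $G(u)$, is in $\Lp2_t\mathbf{H}^1_x$. With $k=1$, starting from almost any positive time, we find that $\nabla^2u$ and $\partial_tu$ are locally square integrable for $t>0$. Thus, for $\kappa\in\mathbf{C}^1([0,T])$, almost everywhere
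\begin{equation}\label{eq:shift}
\partial_t(u-\kappa)+\dv\big((u-\kappa)v+(f(u)-f(\kappa))a\big)+\beta=\nu\Delta(u-\kappa),
\end{equation}
where $\beta=\kappa'+\kappa\dv v+f(\kappa)\dv a$. Multiply by $\sgn(u-\kappa)$, and use the chain rule and Kato's inequality $\sgn(g)\Delta g\le\Delta|g|$, valid for $g\in\mathbf{H}^2_{loc}$. The result is~\eqref{eq:ent} with $\beta$ in the bracket. Taking $\kappa$ constant shows that $u$ is a $\nu$-solution, so $u\geq0$ and $\norm{u(t)}_1=M$.

Now take $\kappa(t)=\norm{\rho_o}_\infty e^{\CC_\infty t}$, for which $\beta\ge0$ by~\eqref{eq:A1}. Adding~\eqref{eq:shift} to the inequality just obtained gives
\[
\partial_t(u-\kappa)^++\dv\Psi\le\nu\Delta(u-\kappa)^+,\qquad|\Psi|\le C(u-\kappa)^+\le Cu .
\]
Integrating as in Lemma~\ref{lem:l1} yields $(u-\kappa)^+=0$.
\end{proof}

\subsection{Entropy inequality at a fixed scale}

Differentiating the kernel in~\eqref{eq:E} gives
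\[
\nabla\omega_h=-\frac{4z}{h^2+|z|^2}\,\omega_h,\qquad
\Delta\omega_h=\frac{16|z|^2-8h^2}{(h^2+|z|^2)^2}\,\omega_h,
\]
so that
\begin{equation}\label{eq:ker}
|z|\,|\nabla\omega_h|\le4\omega_h,\qquad h\,|\nabla\omega_h|\le2\omega_h,\qquad h^2\Delta\omega_h\le4\omega_h .
\end{equation}
In polar coordinates, using $\int_0^\infty r^2(1+r^2)^{-2}\dd r=\pi/4$, we also find
\begin{equation}\label{eq:mom}
\int\omega_h\dd z=1,\qquad\int|z|\,\omega_h\dd z=\frac{\pi h}2\le2h,\qquad\int|z\cdot n|\,\omega_1\dd z=1\quad\text{if }|n|=1 .
\end{equation}

\begin{lemma}{\bf (Key inequality)}\label{lem:key}
Let $u$ be a $\nu$-solution and $w$ a $\mu$-solution, with $\nu,\mu\ge0$ and data of mass at most $M$. Set $\delta(t)=\norm{u(t)-w(t)}_1$. For every $h>0$, in the sense of distributions on $]0,T[$,
\begin{equation}\label{eq:key}
\frac{\mathrm d}{\mathrm dt}E_h(u,w)\le\Big(2\K_1+\frac{C\delta}h+\frac{4(\nu+\mu)}{h^2}\Big)E_h(u,w)+2\K_2h+C\delta .
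\end{equation}
\end{lemma}

\begin{proof}
Write $u=u(t,x)$, $w=w(s,y)$, $a=\I(u(t))$, $b=\I(w(s))$ and, for the moment, $\delta=\norm{u(t)-w(s)}_1$. Let $\omega$ be $\omega_h$ or a non-negative function in $\mathbf{C}^\infty_c(\R^2)$.

Take~\eqref{eq:ent} for $u$ with $\kappa=w(s,y)$, and for $w$ with $\kappa=u(t,x)$. Test both with $\psi(t,s)\,\omega(x-y)$, where $0\le\psi\in\mathbf{C}^\infty_c(]0,T[^2)$, integrate in all variables and add. A cut-off in $x$ and $y$ justifies this test function, since all its coefficients are bounded by $C(u+w)$ and $\omega\in\mathbf{W}^{2,1}$. We obtain, as distributions in $(t,s)$,
\[
(\partial_t+\partial_s)\iint|u-w|\,\omega\le\iint\Big(Q\cdot\nabla\omega+(\nu+\mu)|u-w|\,\Delta\omega+S\,\omega\Big),
\]
where the integrals are in $x,y$ and
\begin{align*}
Q&=|u-w|\,\big(v(x)-v(y)\big)+q(u,w)\,\big(a(x)-b(y)\big),\\
S&=\sgn(u-w)\big[u\dv v(y)+f(u)\dv b(y)-w\dv v(x)-f(w)\dv a(x)\big].
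\end{align*}
Add and subtract $w\dv v(y)+f(w)\dv b(y)$ in the bracket. Since $0\le f(w)\le w$, and a divergence is at most twice the Lipschitz constant, \eqref{eq:A2} and~\eqref{eq:A3} give
\begin{equation}\label{eq:QS}
|Q|\le\big(\Lambda|x-y|+C\delta\big)|u-w|,\qquad
S\le\bar S:=2\Lambda|u-w|+\big(\Gamma|x-y|+C\delta\big)w .
\end{equation}

Once $S$ is replaced by $\bar S$, each double integral is a Lipschitz function of $(u(t),w(s))\in\Lp1\times\Lp1$ on the set of masses at most $M$. Let $\psi(t,s)=\varphi(t)\theta(t-s)$, with $\theta$ tending to the Dirac mass. By the continuity of translations in $\Lp1(]0,T[\times\R^2)$ we may set $s=t$:
\begin{equation}\label{eq:diag}
\frac{\mathrm d}{\mathrm dt}\iint|u-w|\,\omega\le\iint\Big(Q\cdot\nabla\omega+(\nu+\mu)|u-w|\,\Delta\omega+\bar S\,\omega\Big).
\end{equation}
For $\omega=\omega_h$, by~\eqref{eq:ker}, \eqref{eq:mom} and~\eqref{eq:QS}, the three terms on the right are at most
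\[
\Big(4\Lambda+\frac{C\delta}h\Big)E_h,\qquad\frac{4(\nu+\mu)}{h^2}E_h,\qquad2\Lambda E_h+(2\Gamma h+C\delta)M .
\]
Their sum gives~\eqref{eq:key}.
\end{proof}

\subsection{$\BV$ bound}

For $g\in\Lp1(\R^2)$ we have
\begin{equation}\label{eq:bbm}
\TV(g)=\sup_{h>0}\frac{E_h(g,g)}h .
\end{equation}
Indeed, $E_h(g,g)/h=\int\omega_1(z)\,h^{-1}\norm{g-g(\cdot-hz)}_1\dd z$. The difference quotient is bounded by the directional variation $|z\cdot\nabla g|(\R^2)\in[0,\infty]$ and tends to it as $h\to0$. By Fatou's lemma, the supremum equals $\int\omega_1(z)\,|z\cdot\nabla g|(\R^2)\dd z$. This is finite only if $g\in\BV$. In that case $\nabla g=n\,|\nabla g|$ with $|n|=1$, and the integral equals $\TV(g)$ by~\eqref{eq:mom}.

Now compare a $\mu$-solution $w$, with datum $w_o\in\BV$ of mass at most $M$, with itself. Then $\delta=0$ in~\eqref{eq:key}, and Gronwall's lemma gives, at regular times and for all $h>0$,
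\begin{equation}\label{eq:self}
\frac{E_h(w(t),w(t))}h\le e^{8\mu t/h^2}\Big(e^{2\K_1t}\TV(w_o)+\frac{\K_2}{\K_1}\big(e^{2\K_1t}-1\big)\Big).
\end{equation}

\begin{corollary}{\bf ($\BV$ bounds in space and time)}\label{cor:bv}
If $\rho$ is a $0$-solution with datum $\rho_o$, then $\TV(\rho(t))\le\CC_x(t)$ and $\norm{\rho(t)-\rho(s)}_1\le2\,\CC_t(t)\,(t-s)$ at regular times $s\le t$.
\end{corollary}

\begin{proof}
The first bound follows from~\eqref{eq:bbm} and~\eqref{eq:self} with $\mu=0$. For the second, fix a regular time $t$ and $a=\I(\rho(t))$. For smooth $g\ge0$, the chain rule and~\eqref{eq:A1} give
\[
\norm{\dv(gv+f(g)a)}_1\le\big(\sqrt2\norm v_\infty+\eps L_f\big)\TV(g)+\big(2\norm{\nabla v}_\infty+4\eps\norm{\nabla^2\eta}_\infty M\big)\norm g_1 .
\]
Apply this to mollifications of $\rho(t)$. In the limit, $\dv(\rho v+f(\rho)a)$ is at time $t$ a measure of total mass at most $2\CC_t(t)$. Since $\CC_t$ is non-decreasing, integrating~\eqref{eq:weak} in time proves the claim.
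\end{proof}

\section{Continuous dependence on initial data and viscosity}\label{sec:lip}

\begin{proposition}\label{prop:stab}
Let $u,w$ be as in Lemma~\ref{lem:key}, with data $u_o$ and $w_o\in\BV$. There is a constant $L$, depending only on $v,f,\eta,\eps,M,T$ and $\TV(w_o)$, such that at regular times
\[
\norm{u(t)-w(t)}_1\le L\,\big(\norm{u_o-w_o}_1+\sqrt{\nu+\mu}\,\big).
\]
\end{proposition}

\begin{proof}
Put $\ell=\sqrt{\nu+\mu}$. By the triangle inequality and~\eqref{eq:self}, there is $B\ge1$, depending only on the listed quantities, such that
\begin{equation}\label{eq:close}
|E_h(u,w)-\delta|\le E_h(w,w)\le Bh\qquad\text{for all positive }h\ge\ell .
\end{equation}
All times below are regular. Define
\[
m(t)=4B\ell+\sup_{r\le t}\delta(r).
\]
Fix $s<t$ with $m(t)>0$, and choose
\[
h=\frac{m(t)}{4B}\ge\ell .
\]
On $[0,t]$ we then have $\delta\le m(t)$, $\delta/h\le4B$, $(\nu+\mu)/h^2\le1$ and $E_h(u,w)\le2m(t)$. So the right-hand side of~\eqref{eq:key} is at most $A\,m(t)$, where $A>0$ depends only on $B,C,\K_1,\K_2$. Integrate~\eqref{eq:key} from $s$ to any $r\in[s,t]$ and use~\eqref{eq:close} at both ends. Since $2Bh=m(t)/2$, taking the supremum over $r$ gives
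\[
m(t)\le m(s)+\tfrac12\,m(t)+A\,(t-s)\,m(t).
\]
Hence $m(t)\le4m(s)$ whenever $0\le t-s\le1/(4A)$, and this is trivially true if $m(t)=0$. Any regular time is reached from $0$ in at most $8AT+1$ such steps. Therefore $m(t)\le4^{8AT+1}m(0)$, where $m(0)=4B\ell+\norm{u_o-w_o}_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is the case $\nu=\mu=0$, $u_o=w_o=\rho_o$ of Proposition~\ref{prop:stab}.

By the same proposition, the solutions of Lemma~\ref{lem:visc} satisfy $\norm{\rho_\nu(t)-\rho_\mu(t)}_1\le L\sqrt{\nu+\mu}$. So, as $\nu\to0$, they converge in $\mathbf{C}^0([0,T];\Lp1)$ to a function $\rho$, which inherits their datum, positivity, mass and $\Lp\infty$ bound. By~\eqref{eq:A3}, $\I(\rho_\nu)$ and its divergence converge uniformly to $\I(\rho)$ and its divergence. Thus~\eqref{eq:weak} passes to the limit, and so does~\eqref{eq:ent} whenever $\{\rho=\kappa\}$ is a null set. Only countably many values of $\kappa$ are left. For each of them, approach $\kappa$ from above and from below by the other values, and average the two limit inequalities.

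Hence $\rho$ is a bounded $0$-solution. Being continuous in time, it satisfies the bounds of Corollary~\ref{cor:bv} on all of $[0,T]$. These are the last two estimates of the theorem, and they imply $\rho\in\BV([0,T]\times\R^2)$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:stab} also gives Lipschitz dependence on the datum and the rate $\norm{\rho_\nu(t)-\rho(t)}_1\le L\sqrt\nu$. It shows that $\rho$ is unique among all $0$-solutions, whether or not they are assumed to be bounded or of bounded variation.
\end{remark}

\begin{remark}\label{rem:axes}
The theorem also holds if $\TV(g)$ means $|\partial_1g|(\R^2)+|\partial_2g|(\R^2)$. This choice can only increase $\CC_t$, so only the third estimate needs proof. We integrate by parts in~\eqref{eq:diag}, as is customary once a $\BV$ bound is known (see e.g.~\cite{KR}).

Let $W_i(t)=|\partial_i\rho(t)|(\R^2)$ and $W=W_1+W_2$, which we know to be bounded. In~\eqref{eq:diag} take $u=w=\rho$, and set
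\[
D(t,z)=\norm{\rho(t)-\rho(t,\cdot-z)}_1\le|z_1|W_1+|z_2|W_2,\qquad
J(t,z)=\int Q\big|_{y=x-z}\dd x .
\]
As $\omega$ is arbitrary, \eqref{eq:diag} says that $\partial_tD+\dv_zJ\le2\Lambda D+\K_2|z|$. The functions $|r-\kappa|$ and $q(r,\kappa)$ are Lipschitz in $\kappa$ with constants $1$ and $L_f$, so~\eqref{eq:A2} gives
\[
|J(t,z+\zeta)-J(t,z)|\le\Lambda|\zeta|\,D(t,z)+\Lambda|z+\zeta|\,D(t,\zeta).
\]
Thus $J$ is locally Lipschitz in $z$, with $|\dv_zJ|\le2\Lambda D+\Lambda|z|W$. It follows that
\[
D(t,z)\le D(0,z)+\int_0^t\Big(4\Lambda D(s,z)+\big(\Lambda W(s)+\K_2\big)|z|\Big)\dd s
\]
for a.e.\ $z$, and for every $z$ by continuity. Take $z=he_i$, divide by $h$, let $h\to0$ and sum over $i=1,2$. We get $W(t)\le W(0)+\int_0^t(2\K_1W+2\K_2)\dd s$, and Gronwall's lemma gives the estimate.
\end{remark}

\appendix
\section{Technical Lemma}

Lipschitz constants refer to the Euclidean norm, and $|\cdot|$ denotes the operator norm on matrices.

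\begin{lemma}\label{lem:tech}
Let $M\ge0$ be arbitrary, let $\Lambda,\Gamma$ be given by the formulas in Theorem~\ref{thm:main}, and let $\norm g_1,\norm{\tilde g}_1\le M$. Then, on $\R^2$,
\begin{gather}
|\I(g)|\le\eps,\qquad|\dv\I(g)|\le4\eps\norm{\nabla^2\eta}_\infty M,\label{eq:A1}\\
\Lip v+L_f\Lip\I(g)\le\Lambda,\qquad\Lip(\dv v)+\Lip(\dv\I(g))\le\Gamma,\label{eq:A2}\\
|\I(g)-\I(\tilde g)|+|\dv\I(g)-\dv\I(\tilde g)|\le C\norm{g-\tilde g}_1 .\label{eq:A3}
\end{gather}
\end{lemma}

\begin{proof}
Write $\I(g)=-\eps\,\Phi(P)$, with $P=\nabla\eta*g$, $\Phi(p)=p/\sigma$ and $\sigma=\sqrt{1+|p|^2}$. For a unit vector $e$,
\[
\nabla\Phi=\frac{\mathrm{Id}-\Phi\otimes\Phi}\sigma,\qquad
\partial_e\nabla\Phi=-\frac{\partial_e\Phi\otimes\Phi+\Phi\otimes\partial_e\Phi+(\Phi\cdot e)\nabla\Phi}\sigma .
\]
Hence $|\Phi|\le1$, $|\nabla\Phi|\le1$ and $|\partial_e\nabla\Phi|\le3|p|/\sigma^2\le3/2$.

The norm of a $2\times2$ matrix is at most twice its largest entry in absolute value, and its trace is at most twice its norm. With $N_k=\norm{\nabla^k\eta}_\infty M$ we thus have $|\nabla P|\le2N_2$ and $|\partial_e\nabla P|\le4N_3$. The chain rule gives
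\[
|\nabla\I(g)|\le2\eps N_2,\qquad|\partial_e\nabla\I(g)|\le\eps\,(4N_3+6N_2^2).
\]
Likewise $\Lip v\le2\norm{\nabla v}_\infty$ and $\Lip(\dv v)\le2\sqrt2\norm{\nabla^2v}_\infty$. Taking traces yields~\eqref{eq:A1} and~\eqref{eq:A2}.

Finally, $g\mapsto(P,\nabla P)$ is a bounded linear map from $\Lp1$ to $\Lp\infty$, and $\I(g)$ and $\dv\I(g)$ are smooth functions of $(P,\nabla P)$. This proves~\eqref{eq:A3}.
\end{proof}

\end{document}
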